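\documentclass[11pt,reqno,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\D}{\,\mathrm d}
\newcommand{\ri}{\mathrm i}
\newcommand{\re}{\mathrm e}
\newcommand{\la}{\lambda}
\newcommand{\AC}{\operatorname{AC}}
\newcommand{\LL}{\mathrm L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bB}{\mathbf B}
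\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\argdot}{{}\cdot{}}

\title{Fokas diagonalization without regularity assumptions: variable coefficient operators of mixed order on finite intervals and networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aitzhan, Bhandari and Smith diagonalized constant coefficient differential operators on finite intervals and networks, up to a remainder, using a transform whose inversion rests on an additional assumption.
We construct a Fokas transform pair for operators with integrable complex lower order coefficients, a different order on each edge, and arbitrary boundary, interface or nonlocal conditions.
With a summation factor in the inverse transform, the inversion, diagonalization and solution theorems hold whenever the characteristic determinant is not identically zero.
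In the remaining case, solutions are not unique.
For local conditions, we show that a weak form of Birkhoff regularity makes the summation factor unnecessary, and that every problem wellposed in $\LL^2$ has this regularity.
When the edges share one order, we characterize wellposedness by a Kreiss type bound on the characteristic matrix.
\end{abstract}

\subsection*{MSC2020 classification}
35P10 (primary). 34B45, 35C15, 35G16, 47D06 (secondary).

\subsection*{Keywords}
Unified transform method, Variable coefficients, Interface problem, Birkhoff regularity, Kreiss condition.

\tableofcontents

\section{Introduction}

Eigenfunction expansions solve an evolution equation on a finite interval only when the boundary conditions cooperate.
Birkhoff's regular conditions~\cite{Bir} yield convergent expansions, but the Airy equation with separated conditions already falls outside that class.
The Fokas transform method~\cite{Fok,FP} replaces the series by contour integrals.
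Fokas and Smith~\cite{FS} gave those integrals a spectral meaning, and Aitzhan, Bandari and Smith's general formulation~\cite{ABS} shows that the transform diagonalizes the spatial operator up to a remainder which the inverse transform annihilates.
Here we determine how far that principle extends on finite domains.

\subsection{Variable coefficient differential operators on networks}

Let $D=-\ri\partial_x$. On each of $m$ copies of $[0,1]$, called edges, consider
\[
\cL_r=a_rD^{n_r}+V_r,\qquad V_r=\sum_{j=0}^{n_r-2}c_{rj}(x)D^j,\qquad r\in\{1,\ldots,m\},
\]
where $n_r\geq2$ and the $c_{rj}\in\LL^1[0,1]$ are complex valued.
As in~\cite{ABS}, the constants $a_r\neq0$ satisfy $\Re a_r\geq0$, with equality if $n_r$ is odd.
Unequal edge lengths, a smooth positive factor in the leading coefficient, and a smooth coefficient of order $n_r-1$ can be removed by Liouville's change of variables.

Put $N=\sum_rn_r$, $\LL^p=\prod_r\LL^p[0,1]$ and $\Phi=\prod_r\AC^{n_r-1}[0,1]$, normed by the sum of the $\LL^1$ norms of the $D^j\phi_r$, $j\leq n_r$.
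The operator $\cL$ acts on $\Phi$ edge by edge.
The \emph{trace} $\gamma\phi=(\gamma^+\phi,\gamma^-\phi)\in\CC^{2N}$ has entries
\[
(\gamma\phi)^+_{rj}=D^j\phi_r(0),\qquad(\gamma\phi)^-_{rj}=D^j\phi_r(1),\qquad0\leq j<n_r.
\]
Let $\bB:\Phi\to\CC^N$ be any bounded linear map, so that multipoint and integral conditions are allowed.
We call $\bB$ \emph{local} if $\bB=b\gamma$ for a matrix $b$ of rank $N$.
The operator $L$ is the restriction of $\cL$ to $\Phi_\bB=\ker\bB$.

\subsection{Initial boundary value problems}

Given $Q\in\Phi$, $\mathcal Q\in\LL^1(0,T;\LL^1)$ and $\mathbf h\in\LL^1(0,T;\CC^N)$, the initial boundary value problem (IBVP) is
\begin{subequations}\label{IBVP}
\begin{align}
\partial_tq+\cL q&=\mathcal Q,\tag{\theparentequation.PDE}\label{PDE}\\
q(\argdot,0)&=Q,\tag{\theparentequation.IC}\\
\bB q(\argdot,t)&=\mathbf h(t).\tag{\theparentequation.BC}
\end{align}
\end{subequations}
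A \emph{solution} is a map $q:[0,T]\to\Phi$ which is the indefinite integral of some $\partial_tq\in\LL^1(0,T;\LL^1)$, has trace $\gamma q$ of bounded variation, takes the initial value, and satisfies the other equations for almost every $t$.

Let $L_2$ be the restriction of $L$ to $\{\phi\in\Phi_\bB:\cL\phi\in\LL^2\}$.
We call the problem \emph{wellposed} if $-L_2$ generates a $C_0$ semigroup on $\LL^2$.

\subsection{Survey of earlier results}

\subsubsection{Fokas diagonalization}
The setting of~\cite{ABS} has constant coefficients, real in the dispersive case, a common order on all edges, and local $\bB$.
Its inversion and solution theorems are conditional on the vanishing of certain contour integrals~\cite[assumptions~9 and~25]{ABS}.
Its authors sketch why a weak Birkhoff regularity should imply this for two point operators with no lower order terms.
They leave the general case open, along with nonlocal conditions and the relation to wellposedness~\cite[\S1.3.1, \S8.1]{ABS}.
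Smith~\cite{Smi22} subsequently established the diagonalization for three further examples, one of them the nonlocal heat problem of~\cite{MS}.

\subsubsection{Variable coefficients and mixed order}
Following work of Treharne and Fokas~\cite{TF} on particular equations, Farkas and Deconinck~\cite{FD} solved second order dissipative problems with variable coefficients, for four classes of two point conditions.
They also admit unbounded domains and leading coefficients of varying argument, which we do not.
Mantzavinos, Pethiyagoda and Smith~\cite{MPS} recently solved four constant coefficient interface problems of mixed order on the line.
They couple the two sides through a common temporal frequency, as we shall do.

\subsubsection{Wellposedness}
Pelloni~\cite{Pel} and Smith~\cite{Smi12} obtained criteria, in terms of smooth solutions, for constant coefficient problems with simple separated conditions or with no lower order terms.
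For two point operators, Minkin~\cite{Min} and Shiryaev and Shkalikov~\cite{SS} related Birkhoff regularity to decay of the resolvent.
For strongly regular two point operators, the Riesz basis theorem~\cite[chapter~XIX]{DS} reduces wellposedness to the location of the spectrum.
On graphs, Hussein~\cite{Hus} classified the Laplacians that generate heat semigroups, and Mugnolo, Noja and Seifert~\cite{MNS} described unitary and contractive Airy evolutions on stars.
We know of no earlier characterization covering all local conditions for dispersive equations on finite networks.

\subsection{Aims \& layout of this work}

We aim to remove the assumption from the theorems of~\cite{ABS} while enlarging their class of operators.
The transform pair is built in~\S\ref{sec:pair}, the diagonalization is proved in~\S\ref{sec:diag}, and IBVP~\eqref{IBVP} is solved in~\S\ref{sec:method}.
Local conditions are then examined more closely: \S\ref{sec:reg} proves the assumption under weak regularity, and \S\ref{sec:wp} treats existence of solutions.

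The construction uses contour integration of the resolvent, in the tradition of~\cite{Bir,Ras,Sto}, and a summation factor borrowed from Lidskii~\cite{Lid}.
Other borrowed tools are credited where they appear.

\subsection{Informal summary of results}

\begin{description}
\item[Transform pair and diagonalization.]
Suppose only that the characteristic determinant $\Delta$ is not identically zero.
Then $\cF^{-1}[\cF[\phi]]=\phi$ and
\[
\cF[L\phi](z)=z\cF[\phi](z)+\mathcal R[\phi](z),
\]
and $\cF^{-1}$ annihilates the time transform of $\mathcal R$ (theorems~\ref{thm:valid} and~\ref{thm:diag}).
\item[Solution method.]
Every solution of the homogeneous problem is $\cF^{-1}[\re^{-t\argdot}\cF[Q]]$, and there is a like formula with forcing (theorem~\ref{thm:sol}).
If $\Delta\equiv0$, no solution formula can exist (proposition~\ref{prop:sharp}).
\item[Regularity.]
For local $\bB$, wellposedness implies weak regularity (theorem~\ref{thm:wp}).
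Weak regularity lets us omit the summation factor from $\cF^{-1}$ (theorem~\ref{thm:reg}).
\item[Wellposedness.]
For local $\bB$ and a common order $n$, the problem is wellposed if and only if a normalized $N\times N$ characteristic matrix satisfies
\[
\norm{A(z)^{-1}}\leq C\left(1+\abs z^{1-1/n}/\abs{\Re z}\right)
\]
on a left half plane (theorem~\ref{thm:wp}).
Corollaries~\ref{cor:odd} and~\ref{cor:LS} make this explicit for odd order two point problems and for Schr\"odinger networks.
\end{description}

\subsubsection*{Notational conventions}
Powers of $-z$ are principal, and $\oint$ is taken anticlockwise.
The positive constants $c,C$ may change between occurrences but never depend on $z$.
An unadorned norm of a function, or of an operator on functions, refers to $\LL^2$.

\section{Fokas transform pair}\label{sec:pair}

\subsection{A formal inversion theorem}\label{ssec:formal}

In this subsection we fix one edge and drop the index $r$.
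The set $S=\{a\xi^n:\xi\in\RR\}$ is a ray in the closed right half plane if $n$ is even, and the imaginary axis if $n$ is odd.
For $z\notin S$, the $n$ roots $\la$ of $a\la^n=z$ are nonreal.
Sums over $\la$ run over these roots, and a sign $\pm$ accompanying a root is that of $\Im\la$.
Put
\[
\rho=\abs z^{1/n},\quad\eta=\min_\la\abs{\Im\la},\quad d(x)=\min\{x,1-x\},\quad
e_\la(x)=\begin{cases}\re^{\ri\la x}&\Im\la>0,\\\re^{\ri\la(x-1)}&\Im\la<0.\end{cases}
\]
Since $\eta$ is at least $c\rho$ times the angle between $z$ and $S$,
\begin{equation}\label{eta}
\int_0^{2\pi}\re^{-y\eta(\tau\re^{\ri\theta})}\D\theta\leq\frac C{y\tau^{1/n}}\quad(y>0),
\qquad\qquad
\eta\geq c\rho\frac{\abs{\Re z}}{\abs z}\quad(\Re z<0).
\end{equation}
The Green's function of $aD^n-z$ on the line is
\[
g(x)=\frac1{2\pi}\int_\RR\frac{\re^{\ri\xi x}\D\xi}{a\xi^n-z}
=\pm\frac\ri{nz}\sum_{\pm\Im\la>0}\la\re^{\ri\la x},\qquad\pm x>0,
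\]
so $\abs{D^jg(x)}\leq C\rho^{j+1-n}\re^{-\eta\abs x}$ for $j<n$.
For $\phi\in\LL^1[0,1]$ and $v\in\CC^{2n}$, define
\[
G^0\phi(x)=\int_0^1g(x-y)\phi(y)\D y,\qquad
P^0v=\frac1n\sum_\la e_\la\sum_{j=0}^{n-1}\la^{-j}v_j^\pm.
\]
Call a positive function $\omega$ on $[0,1]$ an \emph{envelope} if $\omega(x)\geq\re^{-\eta\abs{x-y}}\omega(y)$ for all $x,y$, and set
\[
[u]_\omega=\max_{j<n}\sup_x\frac{\abs{D^ju(x)}}{\rho^j\omega(x)}.
\]

\begin{lem}\label{lem:Z}
There is $R\geq1$ such that, for $\abs z\geq R$ and $z\notin S$, the operator $I+G^0V$ has an inverse $Z$ on $\AC^{n-1}[0,1]$ and, for every envelope,
\begin{equation}\label{Zest}
[Zu-u]_\omega\leq C\rho^{-1}[u]_\omega.
\end{equation}
The operators $G=ZG^0$ and $P=ZP^0$ satisfy
\begin{equation}\label{Zid}
(\cL-z)Z=aD^n-z,\qquad(\cL-z)G=I,\qquad u=G(\cL-z)u+P\gamma u.
\end{equation}
All three operators are holomorphic in $z$ and extend continuously to each bank of $S$.
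\end{lem}

\begin{proof}
For $j<n$ and $\rho\geq1$,
\[
\abs{D^jG^0Vu(x)}\leq C\rho^{j+1-n}\int_0^1\re^{-\eta\abs{x-y}}\sum_k\abs{c_k(y)}\rho^{n-2}\omega(y)[u]_\omega\D y\leq C\rho^{j-1}\omega(x)[u]_\omega.
\]
For large $R$, a uniformly convergent Neumann series therefore defines $Z$ on $\mathrm C^{n-1}[0,1]$.
It gives~\eqref{Zest} and the stated dependence on $z$.
As $Zu=u-G^0VZu$, the space $\AC^{n-1}$ is preserved.
The first two identities follow from $(aD^n-z)(I+G^0V)=\cL-z$.

For roots $\la,\la'$, the sum $\frac1n\sum_j(\la'/\la)^j$ is $1$ if $\la=\la'$ and $0$ otherwise.
Hence $P^0\gamma e_\la=e_\la$.
Also $P^0\gamma G^0=0$, because $\gamma^+G^0\phi$ is a combination of the vectors $(\la^j)_j$ with $\Im\la<0$, and $\gamma^-G^0\phi$ of those with $\Im\la>0$.
Since $u-G^0(aD^n-z)u$ is a combination of the $e_\la$, it equals $P^0\gamma u$.
That is, $(I+G^0V)u=G^0(\cL-z)u+P^0\gamma u$, and we apply $Z$.
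\end{proof}

Using the envelope $\re^{-\eta d}$, we obtain
\begin{equation}\label{Pest}
\abs{Pv(x)}\leq C\re^{-\eta d(x)}\sum_{j,\pm}\rho^{-j}\abs{v_j^\pm},\qquad
Pv(x)=\frac1n\sum_\la e_\la(x)v_0^\pm+\cO\left(\rho^{-1}\abs v\right).
\end{equation}
The next result is an equiconvergence statement of the kind in~\cite{Sto}.

\begin{prop}\label{prop:formal}
If $\phi\in\AC[0,1]$ and $x\in(0,1)$, then
\[
\lim_{\tau\to\infty}\frac{-1}{2\pi\ri}\oint_{\abs z=\tau}G\phi(x)\D z=\phi(x).
\]
\end{prop}

\begin{proof}
Let $\hat\phi(\xi)=\int_0^1\re^{-\ri\xi y}\phi(y)\D y$.
The function $\oint\abs{\mathrm dz}/\abs{a\xi^n-z}$ of $\xi$ has only logarithmic singularities and is $\cO(\abs\xi^{-n})$ at infinity.
By Fubini's theorem,
\[
\frac{-1}{2\pi\ri}\oint_{\abs z=\tau}G^0\phi(x)\D z=\frac1{2\pi}\int_{\abs{a\xi^n}<\tau}\re^{\ri\xi x}\hat\phi(\xi)\D\xi,
\]
which tends to $\phi(x)$ by the Dirichlet--Jordan theorem.
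For $\phi\neq0$, the function $\omega(x)=\int_0^1\re^{-\eta\abs{x-y}}\abs{\phi(y)}\D y$ is an envelope, and $[G^0\phi]_\omega\leq C\rho^{1-n}$.
So $\abs{(G-G^0)\phi(x)}\leq C\omega(x)/\abs z$ by~\eqref{Zest}.
The integral of this bound around the circle tends to $0$, by~\eqref{eta} and dominated convergence.
\end{proof}

From now on, $G^0,G,P,V,Z$ act on the whole network, edge by edge, and $R$ is large enough for every edge.

\subsection{A transform pair respecting the boundary conditions}

\subsubsection{The forward transform}
For $v\in\CC^N$ and $\phi\in\LL^1$, write the solution of the Cauchy problem $(\cL-z)u=\phi$, $\gamma^+u=v$ as
\[
u=W(z)\phi+Y(z)v.
\]
The operators $W$ and $Y$, with values in $\Phi$, are entire in $z$.
Gronwall's inequality, applied to the first order system for $(1+\abs z)^{-j/n_r}D^ju_r$, bounds their norms by $C\exp(C\abs z^{1/2})$.
The \emph{characteristic matrix} and \emph{characteristic determinant} are
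\[
M(z)=\bB Y(z),\qquad\Delta(z)=\det M(z).
\]
The zeros of $\Delta$ are the eigenvalues of $L$.
Elsewhere, $L-z$ has the inverse $K=W-YM^{-1}\bB W$, and every $u\in\Phi$ satisfies
\begin{equation}\label{Kid}
u=K(\cL-z)u+YM^{-1}\bB u.
\end{equation}
When $\Delta\not\equiv0$, we define the \emph{forward Fokas transform} of $\phi\in\LL^1$ to be the meromorphic $\CC^{2N}$ valued function
\begin{equation}\label{forward}
\cF[\phi](z)=\gamma K(z)\phi=\gamma W\phi-\gamma YM^{-1}\bB W\phi.
\end{equation}
No adjoint operator enters this definition, which is why nonlocal conditions and rough coefficients are admissible.

\subsubsection{The inverse transform}
Increase $R$ if necessary, and choose $\beta>R$, so that $\Delta$ has no zero with $\abs z=R$ or $\Re z=-\beta$.
Call radii $\beta<\tau_k\uparrow\infty$ \emph{admissible} if, on the half circles $\Sigma_k=\{\abs z=\tau_k,\ \Re z\leq0\}$,
\begin{equation}\label{adm}
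\Delta\neq0\qquad\mbox{and}\qquad\norm{K(z)}_{\LL^1\to\Phi}\leq C\exp\big(C\tau_k^{3/5}\big).
\end{equation}
Admissible radii exist.
Indeed, a nonzero entire function of order at most $1/2$ has modulus at least $\exp(-\tau^{3/5})$ on some arbitrarily large circles $\abs z=\tau$~\cite[\S8.711]{Tit}, and we apply this to $\Delta$ and use Cramer's rule.
Fix any admissible radii, and define contours as follows.
\begin{itemize}
\item
$\Gamma_r$ is the positively oriented boundary of $\{\abs z>R\}\setminus S_r$.
It consists of the clockwise circle $\abs z=R$ and both banks of the cut.
The integrands on opposite banks are combined before integration.
\item
$\Gamma$ consists of the line $\Re z=-\beta$, oriented upwards, and a clockwise circle about each zero of $\Delta$ to its left.
These circles bound disjoint closed discs that meet neither the line nor any $\Sigma_k$.
\end{itemize}
The summation factor is $\chi_\epsilon(z)=\exp(-\epsilon(-z)^{2/3})$, which satisfies
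\begin{equation}\label{chi}
\abs{\chi_\epsilon(z)}\leq\exp\big(-\epsilon\abs z^{2/3}/2\big),\qquad\Re z\leq0.
\end{equation}
For a $\CC^{2N}$ valued function $f=(f^+,f^-)$, the \emph{inverse Fokas transform} has components
\begin{multline}\label{inverse}
\cF_r^{-1}[f](x)=\frac1{2\pi\ri}\bigg(-\oint_{\abs z=R}(Yf^+)_r(x)\D z
-\lim_{\tau\to\infty}\int_{\Gamma_r,\,\abs z<\tau}(Pf)_r(x)\D z\\
+\lim_{\epsilon\downarrow0}\lim_{k\to\infty}\int_{\Gamma,\,\abs z<\tau_k}\chi_\epsilon(z)(Pf)_r(x)\D z\bigg).
\end{multline}
It is linear on the space of those $f$ for which the integrals and limits exist.

\begin{rmk}
For $m=1$ and $V=0$, the left transform of~\cite{ABS} is
\[
\frac{\ri a}{2\pi}\sum_{j}\la^{n-1-j}\cF[\phi]_j^+(a\la^n),
\]
by~\cite[lemmata~15 and~21]{ABS}.
The right transform is the same expression with $\re^{-\ri\la}\cF[\phi]^-_j$ in place of $\cF[\phi]_j^+$.
Thus $-P\cF[\phi]\D z/2\pi\ri$ is the integrand of the inverse transform in~\cite{ABS}, summed over the $n$ preimages $\la$ of $z$.
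\end{rmk}

\subsubsection{Validity theorem}

\begin{thm}\label{thm:valid}
Suppose $\Delta\not\equiv0$.
If $\phi$ is absolutely continuous on each edge, then $\cF^{-1}[\cF[\phi]](x)=\phi(x)$ for all $x\in(0,1)$.
\end{thm}

\begin{proof}
Let $f=\cF[\phi]$.
By the definition of $W$ and $Y$, and by~\eqref{Zid},
\[
K\phi=W\phi+Yf^+,\qquad K\phi=G\phi+Pf.
\]
Substitute $-Pf=G\phi-K\phi$ into the second term of~\eqref{inverse}.
The single valued function $K\phi$ cancels between the banks, so any poles it has on $S_r$ disappear.
On the circle it contributes $\oint K\phi\D z=\oint Yf^+\D z$, as $W$ is entire, and this cancels the first term.
By Cauchy's theorem, what remains is
\[
\int_{\Gamma_r,\,\abs z<\tau}(G\phi)_r(x)\D z=-\oint_{\abs z=\tau}(G\phi)_r(x)\D z,
\]
which tends to $2\pi\ri\phi_r(x)$ by proposition~\ref{prop:formal}.

Again by Cauchy's theorem, the integral in the third term is, up to sign, the integral of the same function over $\Sigma_k\cap\{\Re z<-\beta\}$.
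By~\eqref{Pest},~\eqref{adm} and~\eqref{chi}, its modulus is at most $C\tau_k\exp(C\tau_k^{3/5}-\epsilon\tau_k^{2/3}/2)$.
For each $\epsilon>0$ this tends to $0$.
\end{proof}

\begin{eg}
Let $\cL=D^2$ with $\phi(0)=\phi'(0)=0$, so that $\Delta$ is a nonzero constant.
With $\kappa=(-z)^{1/2}$,
\[
P\cF[1](x)=\frac{\re^{-\kappa(1-x)}-\re^{\kappa x}}{2\kappa^2}.
\]
The ordinary principal value integral of this function along $\Gamma$ diverges.
Some form of summation is therefore needed at this level of generality.
\end{eg}

\section{Diagonalization}\label{sec:diag}

Define the \emph{remainder transform} and the \emph{inhomogeneous boundary term} by
\[
\mathcal R[\phi](z)=\gamma\phi,\qquad\mathcal H[\mathbf h](z)=-\gamma Y(z)M(z)^{-1}\mathbf h.
\]

\begin{thm}\label{thm:diag}
Suppose $\Delta\not\equiv0$. For all $\phi\in\Phi$,
\begin{subequations}
\begin{equation}\label{diag1}
\cF[\cL\phi](z)=z\cF[\phi](z)+\mathcal R[\phi](z)+\mathcal H[\bB\phi](z).
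\end{equation}
If $q:[0,T]\to\Phi$ has trace of bounded variation, then, for all $t\in[0,T]$ and $x\in(0,1)$,
\begin{equation}\label{diag2}
\cF^{-1}\left[\int_0^t\re^{(s-t)\argdot}\,\mathcal R[q(\argdot,s)]\D s\right](x)=0.
\end{equation}
\end{subequations}
\end{thm}

We first check that the summation factor has no effect on functions like the one in~\eqref{diag2}.

\begin{lem}\label{lem:abel}
Let $f(z)=z^{-1}\int_{[0,t]}\re^{-zs}\D\mathfrak m(s)$ for a finite $\CC^{2N}$ valued measure $\mathfrak m$, and let $x\in(0,1)$.
Then the improper integral $\int_{\Re z=-\beta}(Pf)_r(x)\D z$ converges at both ends, and it is the limit as $\epsilon\downarrow0$ of $\int_{\Re z=-\beta}\chi_\epsilon(Pf)_r(x)\D z$.
\end{lem}

\begin{proof}
Write $n=n_r$ and $z=-\beta\pm\ri y$ with $y\geq1$, so that $f=\cO(1/y)$.
The error term in~\eqref{Pest} contributes an absolutely integrable function.
In the main term, replacing $z$ by $\pm\ri y$ within $z^{-1}e_\la(x)$ makes an error $\cO(y^{1/n-2})$, also integrable.
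It thus suffices to show that integrals
\[
\int_1^\infty\exp\big(\kappa y^{1/n}\mp\ri ys\big)\frac{\D y}y,\qquad\kappa\neq0,\quad\Re\kappa\leq0,
\]
converge uniformly in $s$.
This is clear if $\Re\kappa<0$.
Otherwise the phase has second derivative of modulus $cy^{1/n-2}$, whatever the value of $s$.
Van der Corput's lemma~\cite[chapter~VIII]{Ste} then bounds the integral over any subinterval of $[2^j,2^{j+1}]$ by $C2^{-j/(2n)}$, which is summable.

By~\eqref{chi}, the total variation of $\chi_\epsilon$ along the line is at most
\[
C\int_0^\infty\epsilon y^{-1/3}\exp\big(-\epsilon y^{2/3}/2\big)\D y\leq C.
\]
Integration by parts shows that the tails of the integral with $\chi_\epsilon$ are small uniformly in $\epsilon$.
Finally, $\chi_\epsilon\to1$ uniformly on bounded segments.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:diag}]
Equation~\eqref{diag1} is the trace of equation~\eqref{Kid}.

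Let $f(z)=\int_0^t\re^{z(s-t)}\gamma q(\argdot,s)\D s$.
Integration by parts puts this entire function in the form required by lemma~\ref{lem:abel}, and shows that $f=\cO(1/\abs z)$ for $\Re z\geq-\beta$.
The first term of~\eqref{inverse} vanishes by Cauchy's theorem, and so do the integrals around the circles in $\Gamma$.
By lemma~\ref{lem:abel}, the third term is $\int_{\Re z=-\beta}(Pf)_r(x)\D z$.

Cauchy's theorem on $\{R<\abs z<\tau,\ \Re z>-\beta\}\setminus S_r$ gives
\[
\left\{\int_{\Re z=-\beta,\,\abs z<\tau}-\int_{\Gamma_r,\,\abs z<\tau}\right\}(Pf)_r(x)\D z=\int_{\abs z=\tau,\,\Re z>-\beta}(Pf)_r(x)\D z.
\]
The right side is $\cO(\tau^{-1/n_r})$ by~\eqref{Pest} and~\eqref{eta}.
Hence the second term of~\eqref{inverse} exists and cancels the third.
\end{proof}

\section{Fokas transform method}\label{sec:method}

\begin{thm}\label{thm:sol}
Suppose $\Delta\not\equiv0$.
Every solution of IBVP~\eqref{IBVP} satisfies, for all $x\in(0,1)$ and $t\in[0,T]$,
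\[
q(x,t)=\cF^{-1}\left[\re^{-t\argdot}\cF[Q]+\int_0^t\re^{(s-t)\argdot}\big(\cF[\mathcal Q(\argdot,s)]-\mathcal H[\mathbf h(s)]\big)\D s\right](x).
\]
Convergence of the right side is part of the conclusion.
\end{thm}

\begin{proof}
If $\Delta(z)\neq0$, then $\phi\mapsto\cF[\phi](z)$ is bounded on $\LL^1$.
Applying it to~\eqref{PDE} and using~\eqref{diag1}, we find, for almost every $t$,
\[
\left(\frac{\mathrm d}{\mathrm dt}+z\right)\cF[q]=\cF[\mathcal Q]-\mathcal H[\mathbf h]-\mathcal R[q].
\]
So the function in square brackets equals $\cF[q(\argdot,t)]+\int_0^t\re^{z(s-t)}\mathcal R[q(\argdot,s)]\D s$.
By theorems~\ref{thm:valid} and~\ref{thm:diag}, these two terms have inverse transforms $q(x,t)$ and $0$.
\end{proof}

The uniqueness implied by theorem~\ref{thm:sol} is an instance of Lyubich's principle~\cite{Lyu}.
A classical construction of null solutions (compare~\cite[chapter~XXIII]{HP}) shows that the hypothesis cannot be weakened.

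\begin{prop}\label{prop:sharp}
If $\Delta\equiv0$, then IBVP~\eqref{IBVP} with zero data has a nonzero solution.
\end{prop}

\begin{proof}
Cramer's rule, applied to a largest minor of $M$ that is not identically zero, gives an entire vector $v\not\equiv0$ with $Mv=0$ and $\abs{v(z)}\leq C\exp(C\abs z^{1/2})$.
If $M\equiv0$, take $v$ constant.
Then $u=Yv$ lies in $\Phi_\bB$ and $\cL u=zu$.
By~\eqref{chi},
\[
q(\argdot,t)=\int_{\Re z=-1}\re^{-zt}\chi_1(z)u(z)\D z
\]
is a smooth $\Phi_\bB$ valued function of $t\in\RR$, and $\partial_tq+\cL q=0$.
Closing the contour to the left shows that $q=0$ for $t\leq0$.
Injectivity of the Fourier transform shows that $q\not\equiv0$.
Translate time so that the support of $q$ begins at $0$.
\end{proof}

\begin{rmk}
The edges must share the parameter $z$, and cannot share $\la$, when the $a_r$ differ.
Take $\cL_r=a_rD^2$ on two edges joined in a $\mathrm C^1$ manner, with Dirichlet conditions at the outer ends and $Q=(\sin\frac{\pi x}2,\cos\frac{\pi x}2)$.
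The formula of~\cite[theorem~31]{ABS}, which uses a common $\la$, returns $q_r=\re^{-a_r\pi^2t/4}Q_r$.
This violates the interface condition unless $a_1=a_2$.
Theorem~\ref{thm:sol} covers unequal $a_r$.
\end{rmk}

\section{Validity criteria \& Birkhoff regularity}\label{sec:reg}

In this section and the next, $\bB=b\gamma$ is local, and values on the imaginary axis are limits from the left.

\subsection{The normalized characteristic matrix}

Give the trace entries $(\gamma\phi)^\pm_{rj}$ the \emph{weight} $(j+\frac12)/n_r$.
Let $\tilde\gamma$ be $\gamma$ with each entry of weight $p$ divided by $(-z)^p$.
Without changing $L$, assume that $b$ is in row echelon form when its columns are listed by decreasing weight, and let $p_k$ be the weight of the pivot in row $k$.
Form $b_\infty$ by retaining in row $k$ only the entries of weight $p_k$.
It is still in echelon form, so has rank $N$.
Then
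\[
\tilde\bB:=\operatorname{diag}\big((-z)^{-p_k}\big)\bB=(b_\infty+o(1))\tilde\gamma\qquad\mbox{as }z\to\infty.
\]

A \emph{mode} is one of the $N$ pairs $(r,\mu)$ with $a_r\mu^{n_r}=-1$.
For $\Re z<0$, the root $\la=\mu(-z)^{1/n_r}$ lies on the same side of $\RR$ as $\mu$.
The \emph{home end} of the mode is $x=0$ if $\Im\mu>0$, and $x=1$ otherwise.
The function $e_\la$ equals $1$ at the home end and $w_{r\mu}=\re^{\pm\ri\la}$ at the other end.
Let $w=\operatorname{diag}(w_{r\mu})$.
Let $E:\CC^N\to\Phi$ send the basis vector $(r,\mu)$ to the function equal to $(-z)^{1/(2n_r)}e_\la$ on edge $r$ and zero elsewhere.
Then $\tilde\gamma E=U+U'w$, where column $(r,\mu)$ of $U$ holds $(\mu^j)_{j<n_r}$ at the home end, that of $U'$ holds it at the other end, and all other entries vanish.

Define the $N\times N$ matrices
\[
\Theta=b_\infty U,\qquad\Theta'=b_\infty U',\qquad A(z)=\tilde\bB ZE,
\]
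and let $\delta=\det A$.
The constant matrices $\Theta,\Theta'$ do not depend on $V$.
On $\{\Re z\leq0,\ \abs z\geq R\}$, the matrix $A$ is bounded and continuous, is holomorphic in the interior, and by~\eqref{Zest} satisfies
\begin{equation}\label{Aasym}
A(z)=\Theta+\Theta'w(z)+o(1)\qquad\mbox{as }z\to\infty.
\end{equation}
For equal orders, the error is $\cO(1/\rho)$.
By~\eqref{Zid}, $ZE$ maps $\CC^N$ bijectively onto $\ker(\cL-z)$.
So $\delta$ and $\Delta$ have the same zeros in this region and, away from them,
\begin{equation}\label{KA}
K=G-ZEA^{-1}\tilde\bB G.
\end{equation}

\begin{defn}
The operator $L$ is \emph{weakly regular} if $\det\Theta\neq0$.
\end{defn}

For $m=1$, this asks that one of Birkhoff's regularity determinants be nonzero, the choice for odd order being dictated by $a$.

\subsection{Removing the summation factor}

\begin{thm}\label{thm:reg}
If $L$ is weakly regular, then $\Delta\not\equiv0$, and there are admissible radii for which theorems~\ref{thm:valid},~\ref{thm:diag} and~\ref{thm:sol} hold with $\chi_\epsilon$ replaced by $1$.
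\end{thm}

The zeros of $\Delta$ need not be separated, and for mixed orders $\delta$ oscillates on several scales.
We avoid locating the zeros by adapting the proof of Hall's lemma~\cite[chapter~12]{Dur}.

\begin{lem}\label{lem:hall}
Let $f$ be holomorphic on $H=\{\Re\zeta>0,\ \abs\zeta>R\}$, and bounded and continuous on its closure.
Suppose that $\liminf_{\tau\to+\infty}\abs{f(\tau)}>0$.
Then there are $\kappa>0$ and arbitrarily large half circles $\{\abs\zeta=\tau,\ \Re\zeta\geq0\}$ on which $\abs f\geq\kappa$.
\end{lem}

\begin{proof}
Assume $\abs f\leq1$.
Fix $\kappa\in(0,1)$ and a large $\tau$, and suppose that every half circle with radius $y\in[\tau,2\tau]$ contains a point $\zeta_y$ at which $\abs f<\kappa$.
By continuity and compactness, we may take $\arg\zeta_y$ piecewise constant, with the $\zeta_y$ lying in a finite union $J\subset H$ of closed radial segments on which $\abs f<\kappa$.
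The Green potential
\[
u(\zeta)=\int_\tau^{2\tau}\frac1{2\Re\zeta_y}\log\left(1+\frac{4\Re\zeta\Re\zeta_y}{\abs{\zeta-\zeta_y}^2}\right)\D y
\]
is harmonic in the right half plane off $J$, and tends to $0$ on the imaginary axis and at infinity.

Put $x=\Re\zeta$ and $s=\abs{\zeta-\zeta_y}/x$.
The integrand is always at most $2/(xs^2)$.
If $s<1/2$, then $x/2<\Re\zeta_y<3x/2$, so it is at most $x^{-1}\log(1+6/s^2)$.
Hence it is bounded by $x^{-1}k(s)$, where $k(s)=10/(1+s^2)+\log(1+6/s^2)$ is decreasing and integrable on $(0,\infty)$.
As $s\geq\abs{\abs\zeta-y}/x$, we have $u\leq C_0$ for an absolute constant $C_0$.
The first bound also gives $u\leq1/18$ on $\abs\zeta=R$ when $\tau$ is large.
At $\zeta=\tau$, the inequality $\abs{\tau-\zeta_y}\leq3\tau$ makes the integrand at least $1/(9\tau)$, so $u(\tau)\geq1/9$.

The minimum principle on $H\setminus J$ for the superharmonic function $-\log\abs f$ now gives
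\[
-\log\abs f\geq C_0^{-1}\log(1/\kappa)\left(u-\tfrac1{18}\right),
\]
and this holds on $J$ too.
Therefore $\abs{f(\tau)}\leq\kappa^{1/(18C_0)}$.
For $\kappa$ small enough, this is false for all large $\tau$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:reg}]
Along the negative real axis $w\to0$, so $\delta\to\det\Theta\neq0$.
Lemma~\ref{lem:hall}, applied to $\delta(-\zeta)$, gives radii $\tau_k$ for which $A^{-1}$ is bounded on $\bigcup_k\Sigma_k$.
By~\eqref{KA}, $K$ grows at most polynomially there, so the radii are admissible.

Let $\phi$ be absolutely continuous on each edge.
One integration by parts gives $\abs{D^j(G^0\phi)_r}\leq C\rho_r^j/\abs z$ for $j<n_r$, and by~\eqref{Zest} the same holds for $G\phi$.
As $\tilde\gamma ZE$ is bounded, equation~\eqref{KA} yields
\begin{equation}\label{Fdecay}
\abs{\cF[\phi]^\pm_{rj}(z)}\leq C\rho_r^{j+1/2}\abs z^{-1}\max_{r'}\rho_{r'}^{-1/2},\qquad z\in\Sigma_k.
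\end{equation}
By~\eqref{Pest} and~\eqref{eta}, it follows that
\[
\int_{\Sigma_k}\abs{(P\cF[\phi])_r(x)}\abs{\mathrm dz}=\cO\big(\tau_k^{-1/(2n_r)}\big).
\]
This replaces the only use of $\chi_\epsilon$ in the proof of theorem~\ref{thm:valid}.
By lemma~\ref{lem:abel}, theorem~\ref{thm:diag} holds with or without $\chi_\epsilon$, and theorem~\ref{thm:sol} follows from the other two.
\end{proof}

\begin{rmk}
The same estimate applies to the transforms of~\cite{ABS} themselves.
Take constant coefficients and common $n$ and $a$, and let $\nu_r(\la)=\la+\cO(1/\la)$ be as in that paper.
By~\cite[lemmata~21 and~30]{ABS}, applied to $K\phi$, the left transform and $\re^{\ri\nu_r(\la)}$ times the right transform are bounded by $C\sum_j\abs\la^{n-1-j}\lvert\cF[\phi]^\pm_{rj}(a\la^n)\rvert$.
By~\eqref{Fdecay}, both are $\cO(1/\la)$ on the arcs $a\la^n\in\Sigma_k$.
Jordan's lemma then gives~\cite[assumptions~9 and~25]{ABS} for every weakly regular operator, provided the principal value is taken along these radii and the excised discs enclose the zeros of $\Delta$ without meeting the arcs.
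\end{rmk}

\section{Wellposedness}\label{sec:wp}

Let $n=\min_rn_r$, and put
\[
\ell(z)=\abs z^{1-1/n},\qquad\sigma(z)=\min\{1,\abs{\Re z}/\ell(z)\}.
\]
A statement holds \emph{far left} if it holds on some half plane $\Re z\leq-\beta$.
We enlarge $\beta$ freely, and a bound on an inverse includes its existence.

\begin{thm}\label{thm:wp}
Let $\bB$ be local.
\begin{enumerate}
\item[(a)] If IBVP~\eqref{IBVP} is wellposed, then $L$ is weakly regular.
\item[(b)] If $A^{-1}$ is bounded far left, then the problem is wellposed.
\item[(c)] If all edges have the same order, the following are equivalent:
\begin{enumerate}
\item[(i)] the problem is wellposed;
\item[(ii)] $\norm{(L_2-z)^{-1}}\leq C/\abs{\Re z}$ far left;
\item[(iii)] $\norm{A(z)^{-1}}\leq C/\sigma(z)$ far left.
\end{enumerate}
\end{enumerate}
\end{thm}

For a wellposed problem and $Q$ in the domain of $L_2^2$, the function $\re^{-tL_2}Q$ is continuously differentiable with values in $\Phi$.
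So the homogeneous IBVP has a solution, and theorems~\ref{thm:sol} and~\ref{thm:reg} represent it with no summation factor.

Part~(a) extends the necessity results of~\cite{Min,SS} to networks of mixed order.
The implication from~(ii) to~(i) is an analogue of Kreiss's matrix theorem~\cite{Kre}, which does not extend to general operators on Hilbert space~\cite{EZ}.

\subsection{Necessity}

\begin{lem}\label{lem:nec}
Condition~(ii) implies weak regularity. If the orders are equal, it also implies~(iii).
\end{lem}

\begin{proof}
Suppose that $\Theta h=0$ with $\abs h=1$, and let $z=-s\to-\infty$.
Choose $\pi_j\in\mathrm C_{\mathrm c}^\infty(-1,1)$ with $D^k\pi_j(0)$ equal to $1$ for $k=j$ and $0$ otherwise.
For $v\in\CC^{2N}$, define
\[
(Xv)_r(x)=\rho_r^{1/2}\sum_j\big(v_{rj}^+\pi_j(\rho_rx)+v_{rj}^-\pi_j(\rho_r(x-1))\big).
\]
Then $\tilde\gamma X=I$, so $\tilde\bB ZX=b_\infty+o(1)$ by~\eqref{Zest}.
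Since $b_\infty$ is surjective and $Ah=o(1)$, there is $v=o(1)$ for which $u=Z(Eh+Xv)\in\Phi_\bB$.
By~\eqref{Zid}, $(\cL+s)u$ has components $(a_rD^{n_r}+s)(Xv)_r$, so $\norm{(\cL+s)u}=o(s)$.
By~\eqref{Zest}, $\norm u=\norm{Eh}+o(1)$.
Rescaling at each end,
\[
\norm{Eh}^2\to\sum_{r,\pm}\int_0^\infty\Big\lvert\sum_{\pm\Im\mu>0}h_{r\mu}\re^{\pm\ri\mu y}\Big\rvert^2\D y>0.
\]
This contradicts~(ii), so $\Theta$ is invertible.

Now let the orders be equal, $\Re z=-s\leq-\beta$, $\abs h=1$ and $\epsilon=\abs{Ah}$.
It suffices to prove that $\epsilon\geq cs/\ell$ whenever $\epsilon$ is below a small constant.
In that case,~\eqref{Aasym} and invertibility of $\Theta$ give $\abs{wh}\geq c$.

Distinct roots $\la,\la'$ on one edge satisfy $\abs{\la-\la'}\geq c\rho$.
So either their real parts differ by at least $c\rho/2$, or one has imaginary part of modulus at least $c\rho/4$.
In both cases $\langle e_\la,e_{\la'}\rangle=\cO(1/\rho)$.
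Since $\norm{e_\la}\geq\abs{w_{r\mu}}$, we obtain $\norm{Eh}\geq c\rho^{1/2}$.

Form $E_1$ from $E$ by multiplying each mode by a fixed smooth cutoff, equal to $1$ near its home end and $0$ near the other end.
Then $\tilde\bB ZE_1=\Theta+o(1)$, so there is $h_1=\cO(\epsilon)$ with $u=Z(Eh-E_1h_1)\in\Phi_\bB$.
For $\epsilon$ small and $\beta$ large, $\norm u\geq c\rho^{1/2}$.
By~\eqref{Zid}, every term of $(\cL-z)u$ contains a derivative of a cutoff, so $\norm{(\cL-z)u}\leq C\epsilon\rho^{n-1/2}$.
Condition~(ii) now gives $s\leq C\epsilon\rho^{n-1}=C\epsilon\ell$.
\end{proof}

\subsection{Sufficiency}

The first lemma is a smoothing estimate in the spirit of Kato~\cite{Kat}.
For $\Re z<0$ and a root $\la$ on edge $r$, let $\la^+$ be whichever of $\pm\la$ has positive imaginary part.
Define
\[
\alpha_r(x;\phi)=\left(\frac{\rho_r}{\abs z}\right)^{1/2}\sum_\la\left(\abs{\int_0^x\re^{\ri\la^+(x-y)}\phi_r(y)\D y}+\abs{\int_x^1\re^{\ri\la^+(y-x)}\phi_r(y)\D y}\right)
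\]
and
\[
\cN_\phi(z)^2=\sum_r\bigg(\alpha_r(0;\phi)^2+\alpha_r(1;\phi)^2+\int_0^1\alpha_r(x;\phi)^2\sum_j\abs{c_{rj}(x)}\D x\bigg).
\]
Define $\tilde\cN_\phi$ likewise, with an extra factor $\abs{x-y}$ in both integrals of $\alpha_r$.

\begin{lem}\label{lem:smooth}
Let $\phi,\psi\in\LL^2$ and $\Re z=-s\leq-R$. Then
\begin{equation}\label{N}
s\,\cN_\phi(z)^2\leq C\sigma(z)\norm\phi^2,\qquad
\int_{\Re z=-s}\big(\cN_\phi^2+\tilde\cN_\phi^2\big)\abs{\mathrm dz}\leq C\norm\phi^2.
\end{equation}
If $A(z)$ is invertible then, with $(u,\psi)=\sum_r\int_0^1u_r\psi_r\D x$,
\begin{equation}\label{bilinear}
\abs{\big((K-G^0)\phi,\psi\big)}\leq C\norm{A^{-1}}\,\cN_\phi\,\cN_\psi.
\end{equation}
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, $\alpha_r^2\leq C\rho_r\abs z^{-1}\min\{1,1/\eta_r\}\norm\phi^2$.
With~\eqref{eta} and $\rho_r/\abs z\leq1/\ell$, this gives the first bound.

For fixed $x$, each integral in $\alpha_r$, with or without the extra factor, is a function of $\la^+$ in the Hardy space $\mathrm H^2$ of the upper half plane, with norm at most $C\norm\phi$.
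As $z$ runs along the line, $\rho_r\abs z^{-1}\abs{\mathrm dz}$ is a constant multiple of $\abs{\mathrm d\la^+}$.
The tangent to the path of $\la^+$ turns through the angle $\pi(1-1/n_r)<\pi$.
The path is thus a rotated Lipschitz graph, whose length within any disc is at most $C$ times the radius, uniformly in $s$.
So its arc length is a Carleson measure.
Carleson's embedding theorem~\cite[chapter~II]{Gar} gives $\int\alpha_r^2\abs{\mathrm dz}\leq C\norm\phi^2$ uniformly in $x$ and $s$, and the second bound follows.

For~\eqref{bilinear}, we work on each edge and drop its index.
The formulae for $g$ and $E$ give, for $j<n$,
\begin{align*}
\abs{D^jG^0\phi(x)}&\leq C\rho^{j+1/2}\abs z^{-1/2}\alpha(x;\phi),\\
\abs{\int_0^1g(y-x)\psi(y)\D y}&\leq C\rho^{1/2}\abs z^{-1/2}\alpha(x;\psi),\\
\abs{(Eh,\psi)}&\leq C\abs h\abs z^{1/2}\cN_\psi.
\end{align*}
The first of these implies $\norm{VG^0\phi}_{\LL^1}\leq C\rho^{n-3/2}\abs z^{-1/2}\cN_\phi$.
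As $G-G^0=-ZG^0VG^0$, estimate~\eqref{Zest} gives
\[
\abs{D^j(G-G^0)\phi}\leq C\rho^{j-1/2}\abs z^{-1/2}\cN_\phi.
\]
Therefore $h=A^{-1}\tilde\bB G\phi$ satisfies $\abs h\leq C\norm{A^{-1}}\abs z^{-1/2}\cN_\phi$.
By~\eqref{KA}, $u=K\phi=Z(G^0\phi-Eh)$ satisfies
\[
\abs{D^ju(x)}\leq C\rho^{j+1/2}\abs z^{-1/2}\big(\alpha(x;\phi)+\norm{A^{-1}}\cN_\phi\big).
\]
Now $u-G^0\phi=-Eh-G^0Vu$.
The term $(Eh,\psi)$ obeys the required bound, and
\[
\abs{(G^0Vu,\psi)}\leq\frac C\rho\int_0^1\sum_j\abs{c_j(x)}\big(\alpha(x;\phi)+\norm{A^{-1}}\cN_\phi\big)\alpha(x;\psi)\D x.
\]
Since $A$ is bounded, $\norm{A^{-1}}\geq c$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

The second lemma turns a pointwise bound like~(iii) into a mean square bound.
Reduction to rational functions of bounded degree is familiar from proofs of the Kreiss theorem; see~\cite{Spi}.

\begin{lem}\label{lem:local}
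Let $f=f_1/f_2$, where $f_1,f_2$ are holomorphic and bounded by $C_1$ on $\abs\xi<6$, and $\abs{f_2(-1)}\geq1/C_1$.
Let $0<\sigma_0\leq1$, and suppose that $\abs{f(\xi)}\leq C_1/\abs{\Re\xi}$ whenever $\abs\xi\leq3$ and $\Re\xi\leq-\sigma_0$.
Then
\[
\sigma_0\int_{-1}^1\abs{f(-\sigma_0+\ri y)}^2\D y\leq C,
\]
with $C$ depending only on $C_1$.
\end{lem}

\begin{proof}
The possible denominators $f_2$ form a compact family under locally uniform convergence, and the family does not contain $0$.
By Hurwitz's theorem and a finite covering, there are $c>0$ and $p$, depending only on $C_1$, with the following property.
Each $f_2$ has $\abs{f_2}\geq c$ on some circle about $0$ with radius in $[4,5]$, and at most $p$ zeros inside it.
Let $F$ be the sum of the principal parts of $f$ inside that circle, a rational function of degree at most $p$.
Then $f-F$ is the Cauchy integral of $f$ around the circle, so $\abs{f-F}\leq C$ on $\abs\xi\leq3$.
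It suffices to treat $F$, which obeys the pointwise hypothesis with a larger constant.

For $t>0$, the set $J_t=\{y\in(-1,1):\abs{F(-\sigma_0+\ri y)}>t\}$ is a union of at most $2p+1$ intervals.
Let one of them have length $l$.
The corresponding segment contains a point $\xi_0$ at distance at least $l'=l/(4p+2)$ from all zeros and poles of $F$.
On moving from $\xi_0$ to $\xi_0-l'/2$, each linear factor of $F$ changes in modulus by a ratio between $1/2$ and $3/2$.
Hence
\[
3^{-p}t\leq\abs{F(\xi_0-l'/2)}\leq C/l'.
\]
It follows that $\abs{J_t}\leq C/t$.
Moreover, $J_t$ is empty for $t>C/\sigma_0$.
The integral of $\abs F^2$ is therefore $\int_0^\infty2t\abs{J_t}\D t\leq C/\sigma_0$.
\end{proof}

To apply this lemma we continue $A$ across the imaginary axis.
Fix $\Lambda>0$, and let $z_0$ be imaginary and large.
On the disc $\abs{z-z_0}<6\Lambda\ell(z_0)$, retain the formula $\la=\mu(-z)^{1/n}$, and use the sign of $\Im\mu$ in place of that of $\Im\la$ throughout~\S\ref{ssec:formal}.
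For equal orders, each $\la$ varies by a bounded amount on the disc, so all the exponentials stay bounded.
The proof of lemma~\ref{lem:Z}, with $\omega=1$ and $\re^{-\eta\abs x}$ replaced by a constant, still applies.
Thus $A$ extends holomorphically to these discs, is uniformly bounded on them, and satisfies~\eqref{Aasym} there.

\begin{proof}[Proof of theorem~\ref{thm:wp}]
For any orders,~(i) implies~(ii) by the Hille--Yosida estimate.
So lemma~\ref{lem:nec} proves~(a) and the forward implications in~(c).
It remains to deduce wellposedness from the hypothesis of~(b), or from~(iii) with equal orders.
Under either hypothesis, $K$ is the resolvent of $L_2$ far left, and $A^{-1}$ is bounded on $(-\infty,-\beta]$.

We use the theorem of Gomilko~\cite{Gom} and Shi and Feng~\cite{SF}.
A closed, densely defined operator $\mathcal A$ on a Hilbert space, with the open right half plane in its resolvent set, generates a bounded $C_0$ semigroup if
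\[
\sup_{\xi>0}\xi\int_{\Re\zeta=\xi}\big(\norm{(\zeta-\mathcal A)^{-1}\phi}^2+\norm{((\zeta-\mathcal A)^{-1})^*\phi}^2\big)\abs{\mathrm d\zeta}\leq C\norm\phi^2.
\]
With $\mathcal A=-L_2-\beta$, it is enough to prove density of the domain and
\begin{equation}\label{GSF}
s\int_{\Re z=-s}\big(\norm{K\phi}^2+\norm{K^*\phi}^2\big)\abs{\mathrm dz}\leq C\norm\phi^2,\qquad s\geq\beta.
\end{equation}
As every $S_r$ lies in the closed right half plane, Plancherel's theorem gives $\norm{G^0}\leq1/s$, and gives~\eqref{GSF} with $G^0$ in place of $K$.
By lemma~\ref{lem:smooth}, then, $\norm{K(-s)}=\cO(1/s)$.
The resolvent identity shows that every weak limit point of $sK(-s)\phi$, as $s\to\infty$, equals $\phi$.
So the domain is dense.

Taking the supremum in~\eqref{bilinear} over one argument, and using the first of bounds~\eqref{N},
\[
s\norm{(K-G^0)\phi}^2+s\norm{(K-G^0)^*\bar\phi}^2\leq C\sigma\norm{A^{-1}}^2\cN_\phi^2.
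\]
We must therefore show that
\begin{equation}\label{goal}
\int_{\Re z=-s}\sigma\norm{A^{-1}}^2\cN_\phi^2\abs{\mathrm dz}\leq C\norm\phi^2.
\end{equation}
Under the hypothesis of~(b), this follows from~\eqref{N}.

Assume~(iii), with equal orders.
Letting $z\to-\infty$ in~\eqref{Aasym} shows that $\det\Theta\neq0$.
At $z=z_0-\Lambda\ell(z_0)$, with $z_0$ imaginary and large,~\eqref{eta} gives $\norm w\leq\re^{-c\Lambda}$.
Fix $\Lambda$ so large that $\abs\delta\geq\abs{\det\Theta}/2$ at all such points.

On the part of the line $\Re z=-s$ where $\Lambda\abs{\Im z}^{1-1/n}<s$, we have $\ell\leq Cs$.
There $A^{-1}$ is bounded and~\eqref{N} applies.
Cover the rest of the line, with bounded overlap, by segments
\[
I=\{z_0+\Lambda\ell(z_0)(-\sigma_0+\ri y):\abs y\leq1\},\qquad z_0\in\ri\RR,\quad\sigma_0=\frac s{\Lambda\ell(z_0)}\leq1.
\]
All these $z_0$ are large when $\beta$ is large, and $\sigma\leq C\sigma_0$ on $I$.
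By Cramer's rule and~(iii), lemma~\ref{lem:local} applies to each entry of $A(z_0+\Lambda\ell(z_0)\xi)^{-1}$, with $C_1$ independent of $I$ and $s$.
Hence
\[
\int_I\sigma\norm{A^{-1}}^2\abs{\mathrm dz}\leq C\abs I.
\]
As $z$ runs over $I$, each $\la^+$ traces an arc of length comparable to $1$, and $\rho/\abs z$ varies by a bounded ratio.
Apply the inequality $\sup\abs f^2\leq C\int(\abs f^2+\abs{f'}^2)\abs{\mathrm d\la^+}$ on that arc to each integral in $\alpha_r$.
This gives
\[
\abs I\sup_I\cN_\phi^2\leq C\int_I\big(\cN_\phi^2+\tilde\cN_\phi^2\big)\abs{\mathrm dz}.
\]
Combining the last two displays, summing over $I$ and using~\eqref{N} proves~\eqref{goal}.
\end{proof}

\subsection{Explicit criteria}

If every $\Re a_r>0$, then $w\to0$ throughout the left half plane.
By parts~(a) and~(b), wellposedness is then equivalent to weak regularity, for any orders.
We turn to dispersive problems.

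Let $m=1$ and let $n$ be odd.
On each half $\pm\ri(0,\infty)$ of the imaginary axis, exactly one mode has a real root $\la$.
Let $w_\pm$ be its entry of $w$.
Put $\theta=\det\Theta$, and let $\theta_\pm$ be the determinant of $\Theta$ after that mode's column is replaced by the corresponding column of $\Theta'$.

\begin{cor}\label{cor:odd}
A two point problem of odd order is wellposed if and only if $\theta\neq0$ and the eigenvalues of $L$ have real parts bounded below.
In particular, for any $V$, it is wellposed if $\max\abs{\theta_\pm}<\abs\theta$, and is not wellposed if $\theta=0$ or $\max\abs{\theta_\pm}>\abs\theta$.
\end{cor}

\begin{proof}
Necessity follows from theorem~\ref{thm:wp}.
For $\pm\Im z\geq0$, every entry of $w$ other than $w_\pm$ tends to $0$.
So $\delta=\theta+\theta_\pm w_\pm+o(1)$, both in the left half plane and on the discs of continuation.

Suppose that $\theta\neq0$ and that $\delta$ has no zeros in $\Re z\leq-\beta$.
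By Cramer's rule,~(iii) holds if $\abs\delta\geq c\sigma$ on $\Re z\leq-2\beta$.
If that fails, there are points $z_k\to\infty$ in this half plane, say with $\Im z_k\geq0$, at which $\delta/\sigma\to0$.
Then $\theta_+w_+(z_k)\to-\theta$, so~\eqref{eta} gives $\Re z_k=\cO(\ell(z_k))$.
It follows that, locally uniformly in $\xi$,
\[
\delta(z_k+\ell(z_k)\xi)\to\theta(1-\re^{\kappa\xi})
\]
for some $\kappa\neq0$.
The limit has a simple zero at $0$.
By Hurwitz's theorem, the left side has a zero $\xi_k\to0$, and $\abs{\delta(z_k)}\geq c\abs{\xi_k}$.
But $\Re(z_k+\ell(z_k)\xi_k)>-\beta$, so $\abs{\xi_k}\geq\sigma(z_k)/2$, a contradiction.

If $\max\abs{\theta_\pm}<\abs\theta$, then $\abs\delta\geq c$ far left, and~(b) applies.
If, say, $\abs{\theta_+}>\abs\theta>0$, then $w_+=-\theta/\theta_+$ at points $z_k\to\infty$ with $-\Re z_k$ comparable to $\ell(z_k)$.
There $\delta\to0$ while $\sigma\geq c$, so~(iii) fails.
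\end{proof}

\begin{cor}\label{cor:LS}
Let $\cL_r=aD^2+c_r(x)$ on every edge, with a common imaginary $a$ and any complex $c_r\in\LL^1[0,1]$.
The problem is wellposed if and only if $\Theta$ is invertible and the powers of $\Theta^{-1}\Theta'$ are bounded.
\end{cor}

\begin{proof}
Here $w$ is the scalar $\re^{\ri\la}$, where $\Im\la>0$, and $\ell=\rho$.
If the powers are bounded, then a Neumann series and~\eqref{eta} give
\[
\norm{(\Theta+w\Theta')^{-1}}\leq C/(1-\abs w)\leq C/\sigma.
\]
The error $\cO(1/\rho)$ in~\eqref{Aasym} is an arbitrarily small multiple of $\sigma$ far left, so~(iii) holds.

Conversely, assume~(iii), so that $\Theta$ is invertible.
Each $w_0$ with $0<\abs{w_0}<1$ is the value of $w$ along a sequence on which $\Re z\to-\infty$ and $\sigma\geq c(1-\abs{w_0})$.
In the limit, $\norm{(I+w_0\Theta^{-1}\Theta')^{-1}}\leq C/(1-\abs{w_0})$.
So the eigenvalues of $\Theta^{-1}\Theta'$ lie in the closed unit disc, and those on the unit circle are semisimple.
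\end{proof}

\begin{eg}
For $\cL=\ri D^2$ with $\phi'(0)=\phi'(1)$ and $\phi(0)=0$, the matrix $\Theta$ is invertible and
\[
\Theta^{-1}\Theta'=\begin{bmatrix}0&1\\-1&-2\end{bmatrix},
\]
which is similar to a Jordan block with eigenvalue $-1$.
The spectrum of $L$ is imaginary, yet the problem is not wellposed, and no integrable potential makes it so.
Thus corollary~\ref{cor:odd} does not extend to even order, and the conclusion of theorem~\ref{thm:reg} does not imply wellposedness in $\LL^2$.
\end{eg}

\begin{eg}
Couple $\cL_1=-\partial_x^2+V_1$ to $\cL_2=\partial_x^3+V_2$ by
\[
\phi_1(0)=0,\quad\phi_1(1)=\phi_2(0),\quad\phi_2''(0)=-\phi_1'(1),\quad\phi_2(1)=0,\quad\phi_2'(1)=0.
\]
The weights are $\frac14,\frac34$ on the first edge and $\frac16,\frac12,\frac56$ on the second, so $b_\infty$ retains the left side of each condition.
On the second edge, $\mu=\ri$ has home end $0$, while $\re^{-\ri\pi/6}$ and $\re^{-5\ri\pi/6}$ have home end $1$.
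Hence $\Theta$ is block diagonal, with three nonzero scalar blocks and one Vandermonde block.
Only the last two modes have entries of $w$ that fail to decay, and those enter only the row of $\phi_2''(0)$, leaving the matrix block triangular.
So $\delta\to\det\Theta\neq0$ throughout the left half plane.
By~(b), this heat--Airy problem is wellposed for all integrable complex coefficients in $V_1$ and $V_2$.
\end{eg}

\section{Conclusion}

For the operators considered here, the Fokas transform method represents every solution exactly when solutions are unique.
Regularity of the boundary conditions governs only the sense in which the inverse transform converges.
For local conditions, wellposedness supplies enough regularity for convergence without summation.

\subsection{Open problems}
When the orders differ and some edge is dispersive, a gap remains between parts~(a) and~(b) of theorem~\ref{thm:wp}.
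For nonlocal conditions, theorem~\ref{thm:sol} represents solutions, but we have given no criterion for their existence.
Semiinfinite edges, and leading coefficients of varying argument as in~\cite{FD}, are also outside our results.

{\small
\begin{thebibliography}{99}
\bibitem{ABS} S.~Aitzhan, S.~Bhandari, and D.~A. Smith, \emph{Fokas diagonalization of piecewise constant coefficient linear differential operators on finite intervals and networks}, Acta Appl. Math. \textbf{177} (2022); arXiv:2012.05638.
\bibitem{Bir} G.~D. Birkhoff, \emph{Boundary value and expansion problems of ordinary linear differential equations}, Trans. Amer. Math. Soc. \textbf{9} (1908), 373--395.
\bibitem{DS} N.~Dunford and J.~T. Schwartz, \emph{Linear operators, part III}, Wiley, 1971.
\bibitem{Dur} P.~L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.
\bibitem{EZ} T.~Eisner and H.~Zwart, \emph{Continuous-time Kreiss resolvent condition on infinite-dimensional spaces}, Math. Comp. \textbf{75} (2006), 1971--1985.
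\bibitem{FD} M.~Farkas and B.~Deconinck, \emph{Variable-coefficient evolution problems via the Fokas method part I: Dissipative case}, Stud. Appl. Math. \textbf{154} (2025); see arXiv:2405.20536.
\bibitem{Fok} A.~S. Fokas, \emph{A unified transform method for solving linear and certain nonlinear PDEs}, Proc. R. Soc. Lond. Ser. A \textbf{453} (1997), 1411--1443.
\bibitem{FP} A.~S. Fokas and B.~Pelloni, \emph{Two-point boundary value problems for linear evolution equations}, Math. Proc. Cambridge Philos. Soc. \textbf{131} (2001), 521--543.
\bibitem{FS} A.~S. Fokas and D.~A. Smith, \emph{Evolution PDEs and augmented eigenfunctions. Finite interval}, Adv. Differential Equations \textbf{21} (2016), 735--766.
\bibitem{Gar} J.~B. Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.
\bibitem{Gom} A.~M. Gomilko, \emph{Conditions on the generator of a uniformly bounded $C_0$-semigroup}, Funct. Anal. Appl. \textbf{33} (1999), 294--296.
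\bibitem{HP} E.~Hille and R.~S. Phillips, \emph{Functional analysis and semi-groups}, Amer. Math. Soc., 1957.
\bibitem{Hus} A.~Hussein, \emph{Hidden symmetries in non-self-adjoint graphs}, arXiv:2005.05470.
\bibitem{Kat} T.~Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.
\bibitem{Kre} H.-O. Kreiss, \emph{\"Uber Matrizen die beschr\"ankte Halbgruppen erzeugen}, Math. Scand. \textbf{7} (1959), 71--80.
\bibitem{Lid} V.~B. Lidskii, \emph{Summability of series in terms of the principal vectors of non-selfadjoint operators}, Trudy Moskov. Mat. Obshch. \textbf{11} (1962), 3--35.
\bibitem{Lyu} Yu.~I. Lyubich, \emph{The classical and local Laplace transformation in an abstract Cauchy problem}, Russian Math. Surveys \textbf{21} (1966), no.~3, 1--52.
\bibitem{MPS} D.~Mantzavinos, R.~Pethiyagoda, and D.~Smith, \emph{Interface problems of mixed spatial order}, arXiv:2606.05593.
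\bibitem{MS} P.~D. Miller and D.~A. Smith, \emph{The diffusion equation with nonlocal data}, J. Math. Anal. Appl. \textbf{466} (2018), 1119--1143.
\bibitem{Min} A.~Minkin, \emph{Resolvent growth and Birkhoff-regularity}, J. Math. Anal. Appl. \textbf{323} (2006), 387--402.
\bibitem{MNS} D.~Mugnolo, D.~Noja, and C.~Seifert, \emph{Airy-type evolution equations on star graphs}, Anal. PDE \textbf{11} (2018), 1625--1652.
\bibitem{Pel} B.~Pelloni, \emph{Well-posed boundary value problems for linear evolution equations on a finite interval}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 361--382.
\bibitem{Ras} M.~L. Rasulov, \emph{Methods of contour integration}, North-Holland, 1967.
\bibitem{SF} D.-H. Shi and D.-X. Feng, \emph{Characteristic conditions of the generation of $C_0$ semigroups in a Hilbert space}, J. Math. Anal. Appl. \textbf{247} (2000), 356--376.
\bibitem{SS} E.~A. Shiryaev and A.~A. Shkalikov, \emph{Regular and completely regular differential operators}, arXiv:0707.0850.
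\bibitem{Smi12} D.~A. Smith, \emph{Well-posed two-point initial-boundary value problems with arbitrary boundary conditions}, Math. Proc. Cambridge Philos. Soc. \textbf{152} (2012), 473--496.
\bibitem{Smi22} D.~A. Smith, \emph{Fokas diagonalization}, arXiv:2211.10392.
\bibitem{Spi} M.~N. Spijker, \emph{On a conjecture by LeVeque and Trefethen related to the Kreiss matrix theorem}, BIT \textbf{31} (1991), 551--555.
\bibitem{Ste} E.~M. Stein, \emph{Harmonic analysis}, Princeton University Press, 1993.
\bibitem{Sto} M.~H. Stone, \emph{A comparison of the series of Fourier and Birkhoff}, Trans. Amer. Math. Soc. \textbf{28} (1926), 695--761.
\bibitem{Tit} E.~C. Titchmarsh, \emph{The theory of functions}, second ed., Oxford University Press, 1939.
\bibitem{TF} P.~A. Treharne and A.~S. Fokas, \emph{Initial-boundary value problems for linear PDEs with variable coefficients}, Math. Proc. Cambridge Philos. Soc. \textbf{143} (2007), 221--242.
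\end{thebibliography}
}

\end{document}
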